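\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm d}

\title[Weighted completeness for a lattice cross]
{Weighted Completeness for the Hyperbola and a Lattice Cross:\\
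A Sharp Harmonic-Measure Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the weighted completeness problem of Hedenmalm and
Montes--Rodr\'{\i}guez for the functions $e^{\pi int}$ and
$e^{\pi i\beta n/t}$, $n\in\Z$, when $\beta>1$. Every open set whose
harmonic measure at $i\sqrt\beta$ exceeds
$\frac4\pi\arctan\beta^{-1/2}$ supports infinitely many independent
bounded annihilators of this system, and the constant cannot be lowered.
Hence, for every continuous integrable weight $M$ that is positive almost
everywhere, the system is complete in $L^p(M)$, $1\le p<\infty$, exactly
when $\beta\le1$. The proof counts the edges and vertices of a graph on
$\mathrm{PSL}_2(\R)$ and extracts either a cycle or an expanding interval
map adapted to the given set. For algebraic $\beta>1$ we show that the
system is not even complete in measure, which removes the continuity
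assumption on the weight.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a plane curve and let $\Lambda\subset\R^2$. Following
Hedenmalm and Montes--Rodr\'{\i}guez \cite{HM2011}, one calls
$(\Gamma,\Lambda)$ a Heisenberg uniqueness pair if zero is the only finite
measure on $\Gamma$ that has an arc-length density and whose Fourier
transform is zero on $\Lambda$. For the hyperbola $x_1x_2=1$, the
transforms in question are the solutions
\[
 u(\xi,\eta)=\int_\R e^{\pi i(\xi t+\eta/t)}f(t)\dd t,
 \qquad f\in L^1(\R),
\]
of the Klein--Gordon equation $u_{\xi\eta}+\pi^2u=0$. A dilation brings
any lattice cross to the form
$(\Z\times\{0\})\cup(\{0\}\times\beta\Z)$. Uniqueness on this cross is
dual to completeness of
\[
 \cM_\beta=\operatorname{span}
 \{e^{\pi int},\ e^{\pi i\beta n/t}:n\in\Z\}.
\]

The space $\cM_\beta$ is weak-star dense in $L^\infty(\R)$ if and only if
$\beta\le1$ \cite{HM2011}. Miheisi extended the positive half of this
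theorem to other pairs of inner functions \cite{Miheisi}. For $\beta>1$, a
difference of two Poisson kernels annihilates $\cM_\beta$. Using
Perron--Frobenius operators of Gauss-type maps, Canto-Mart\'{\i}n,
Hedenmalm and Montes--Rodr\'{\i}guez proved that the pre-annihilator is
then infinite-dimensional \cite{CHM2014}. On $\R_+=(0,\infty)$ the
transition occurs at $\beta=4$ \cite{CHM2014,HM2020}.

A small weight can make a given annihilator discontinuous, and so might
restore completeness. By a \emph{weight} we mean a nonnegative
$M\in L^1(\R)$, and we write $L^p(M)=L^p(\R,M\dd t)$. The completeness
problem in $L^p(M)$ was posed in \cite[Section~7(b)]{HM2011}. The criterion
proposed there involves the divergence of
\begin{equation}\label{eq:HM-integral}
 \int_\R\frac{\dd t}{(1+t^2)^{p/(p-1)}M(t)^{1/(p-1)}},
\end{equation}
which says that Poisson kernels do not act continuously on $L^p(M)$.
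Radchenko and Ramos recently disproved this criterion with the weight
$(1+t^2)^{-p}$ \cite{RR}. That example does not decide whether some other
positive weight restores completeness. A weight may decay arbitrarily fast,
both at infinity and near a Cantor set, so one needs annihilators that
avoid a prescribed closed set.

\begin{table}[ht]
\caption{Earlier results and the present ones.}
\small
\begin{tabularx}{\textwidth}{@{}llX@{}}
\toprule
Reference & range & conclusion\\
\midrule
\cite{HM2011} & $\beta>1$ & Poisson annihilators; incompleteness when
\eqref{eq:HM-integral} is finite\\
\cite{CHM2014} & $\beta>1$; $\beta>4$ & infinitely many annihilators on
$\R$; on $\R_+$\\
\cite{RR} & $\beta>1$ & incompleteness for $M=(1+t^2)^{-p}$\\
This paper & $\beta>1$ & annihilators on every open set above a sharp size;
incompleteness for all continuous $M>0$ a.e.\\
This paper & algebraic $\beta>1$ & incompleteness for all measurable
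$M>0$ a.e.\\
\bottomrule
\end{tabularx}
\end{table}

For a measurable set $E$, let $\cA_\beta(E)$ be the space of
$f\in L^1(\R)$ that vanish off $E$ and annihilate $\cM_\beta$. We measure
sets by the harmonic measure of the upper half-plane at $i\sqrt\beta$,
\[
 \dd\omega=P(t)\dd t,\qquad P(t)=\frac{\sqrt\beta}{\pi(\beta+t^2)},
\]
and put
\[
 c_\beta=\frac4\pi\arctan\frac1{\sqrt\beta},\qquad
 c_\beta^+=\frac2\pi\arctan\frac2{\sqrt\beta}.
\]
Thus $c_\beta<\omega(\R)$ exactly when $\beta>1$, and
$c_\beta^+<\omega(\R_+)$ exactly when $\beta>4$. Finally, let $E_{M,p}$ be
the open set of points near which $M^{-1/(p-1)}$ is integrable. For $p=1$
we require instead that $1/M$ be essentially bounded near the point.

\begin{theorem}\label{thm:main}
Let $\beta>1$ and $1\le p<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E$ is open and $\omega(E)>c_\beta$, then $\cA_\beta(E)$ contains
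infinitely many linearly independent $BV$ functions with compact support in
$E$. The closure of $\cM_\beta$ in $L^p(M)$ has infinite codimension
whenever $\omega(E_{M,p})>c_\beta$.
\item For each $c<c_\beta$ there is an open set $E$ with $\omega(E)>c$ and
$\cA_\beta(E)=\{0\}$. There is also a continuous weight with
$\omega(E_{M,p})>c$ for which $\cM_\beta$ is dense in $L^p(M)$.
\item If $\beta>4$, then \textup{(i)} and \textup{(ii)} hold with
$c_\beta^+$ in place of $c_\beta$ for sets contained in $\R_+$ and weights
vanishing off $\R_+$.
\item If $\beta$ is algebraic, then $\cM_\beta$ is not dense in the
measurable functions for convergence in $\omega$-measure.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:weights}
Let $\beta>0$, let $1\le p<\infty$, and let $M$ be a weight that is
positive almost everywhere. Assume that $E_{M,p}$ has full measure, as it
does when $M$ is continuous at almost every point, or that $\beta$ is
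algebraic. Then $\cM_\beta$ is dense in $L^p(M)$ if and only if
$\beta\le1$.
\end{corollary}

\begin{remark}
Since $1-c_\beta=\omega(\{1<|t|<\beta\})$, completeness forces
\eqref{eq:HM-integral} to diverge \emph{locally} on a set whose harmonic
measure is at least that of these two intervals. No rate of decay at
infinity, or near a closed null set, is enough.
\end{remark}

The orbits of a Gauss-type map need not stay in $E$, so we construct a map
adapted to $E$. We lift the two periodicities to a bipartite graph whose
edges are M\"obius transformations. Its paths are the lightning bolts
familiar from approximation by sums of two algebras \cite{MO}. The
inequality $\omega(E)>c_\beta$ gives a bounded subgraph over $E$ with more
edges than vertices, as in the theory of cost \cite{Gaboriau}. This forces
either a cycle or a locally dense set of return maps. In the second case,
two return maps form an expanding interval map. Invariant densities were
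already turned into annihilators in \cite[Section~8]{CHM2014}. Ours is
nonzero because its integral against $-\log t^2$ equals the Lyapunov
exponent. Part (iv) uses the local spectral gap theorem of Boutonnet, Ioana
and Salehi Golsefidy \cite{BISG}.

The remaining sections contain the following steps.
\begin{enumerate}
\item Section~2 sets up periodization, duality and transport along chains.
\item Section~3 carries out the count and produces the return maps.
\item Section~4 constructs annihilators on open sets and proves the
uniqueness statement needed for sharpness.
\item Section~5 treats measurable weights and completes the proofs.
\end{enumerate}

\section{Pre-annihilators and chains}

We fix $\beta>1$. The group $G=\mathrm{PSL}_2(\R)$ acts on
$\R\cup\{\infty\}$. For a map $g$ and an integrable $f$, we write $g_*f$
for the density of the image of $f\dd t$ under $g$. Thus $g_*$ is the
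Perron--Frobenius operator of $g$.

\subsection{Periodization and duality}

Put
\[
 \sigma(t)=\frac\beta t,\qquad T(t)=t+2,\qquad
 U(t)=\sigma T\sigma(t)=\frac{\beta t}{2t+\beta},\qquad
 \Sigma f(x)=\sum_{k\in\Z}f(x+2k).
\]
The maps $T$ and $U$ belong to $G$, and
$\langle T\rangle\cap\langle U\rangle=\{1\}$. We have
\begin{equation}\label{eq:invariance}
 \Sigma T_*=\Sigma,\qquad \Sigma\sigma_*U_*=\Sigma\sigma_*.
\end{equation}
Up to a constant factor, the integrals of $f$ against the two exponential
families are the Fourier coefficients of $\Sigma f$ and $\Sigma\sigma_*f$.
Hence, as in \cite{HM2011}, a function $f\in L^1(\R)$ annihilates
$\cM_\beta$ if and only if
\begin{equation}\label{eq:periodization}
 \Sigma f=0\quad\text{and}\quad\Sigma\sigma_*f=0.
\end{equation}
It then annihilates every bounded function invariant under $T$ or under
$U$.

\begin{lemma}\label{lem:duality}
Let $1\le p<\infty$. The bounded elements of $\cA_\beta(\R)$ with compact
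support in $E_{M,p}$ embed linearly in the annihilator of $\cM_\beta$ in
$L^p(M)^*$. If $\cA_\beta(\{M>0\})=\{0\}$, then $\cM_\beta$ is dense in
$L^p(M)$.
\end{lemma}

\begin{proof}
Let $p'$ be the conjugate exponent. If $f$ is bounded with compact support
in $E_{M,p}$, then $f/M\in L^{p'}(M)$. This gives the embedding. If
$h\in L^{p'}(M)$ annihilates $\cM_\beta$, then $hM$ is integrable by
H\"older's inequality, and $hM\in\cA_\beta(\{M>0\})$. The second assertion
follows from the Hahn--Banach theorem.
\end{proof}

\subsection{Chains of M\"obius transformations}

Let $\F$ be the abstract free group on the letters $T$ and $U$.

\begin{definition}
A \emph{chain} in $\Omega\subset G$ is a sequence
$g_0,\dots,g_n\in\Omega$ whose increments $g_ig_{i-1}^{-1}$ belong to
$\langle T\rangle\cup\langle U\rangle$. Its \emph{word} is the product of
the increments in $\F$, with the first increment on the right. The chain is
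\emph{closed} if $g_n=g_0$. It is \emph{alternating} if $n$ is even and
\[
 g_{2i+1}\in\langle U\rangle g_{2i},\qquad
 g_{2i+2}\in\langle T\rangle g_{2i+1}.
\]
\end{definition}

Any chain can be made alternating by repeating some of its terms.
Multiplying every term on the right by one element of $G$ does not change
the word.

\begin{lemma}\label{lem:cycle}
If $\Omega$ contains a closed chain with nontrivial word, then it contains
a closed alternating chain $g_0,\dots,g_{2n}$, $n\ge1$, in which
$g_0,\dots,g_{2n-1}$ are distinct.
\end{lemma}

\begin{proof}
Form the bipartite graph in which $g\in\Omega$ is an edge joining the
cosets $\langle T\rangle g$ and $\langle U\rangle g$. In the given chain,
repeatedly delete trivial increments and merge adjacent increments from the
same cyclic group. The word does not change, so some increment survives.
The resulting chain lists the edges of a walk without backtracking that
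uses one edge twice. The graph is therefore not a forest. List the edges of
one of its cycles.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $J$ be a compact interval and let $\phi\in BV(J)$. Let
$g_0,\dots,g_{2n}$ be an alternating chain with
$g_i(J)\subset\R\setminus\{0\}$ for all $i$. Then
\begin{equation}\label{eq:transport}
 f=\sum_{i=0}^{2n-1}(-1)^i(g_i)_*\phi
\end{equation}
is a $BV$ function supported in $\bigcup_ig_i(J)$, and
\begin{gather}
 \Sigma\sigma_*f=0,\qquad
 \Sigma f=\Sigma\big((g_0)_*\phi-(g_{2n})_*\phi\big),
 \label{eq:boundary}\\
 \int_\R f(t)\log t^2\dd t
 =\int_J\phi(y)\log\frac{g_0'(y)}{g_{2n}'(y)}\dd y.
 \label{eq:log}
\end{gather}
\end{lemma}

\begin{proof}
Each $g_i$ is a smooth diffeomorphism on $J$, which gives the first
assertion. By \eqref{eq:invariance}, the terms with indices $2i$ and $2i+1$
cancel under $\Sigma\sigma_*$, while
$\Sigma(g_{2i+1})_*\phi=\Sigma(g_{2i+2})_*\phi$. This proves
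\eqref{eq:boundary}.

The functions $\beta/g_{2i+1}-\beta/g_{2i}$ and $g_{2i+2}-g_{2i+1}$ are
constant. Differentiation gives
\[
 \frac{g_{2i}(y)^2}{g_{2i+1}(y)^2}
 =\frac{g_{2i}'(y)}{g_{2i+1}'(y)}
 =\frac{g_{2i}'(y)}{g_{2i+2}'(y)}.
\]
Take logarithms, sum over $i$, and integrate against $\phi$ to obtain
\eqref{eq:log}.
\end{proof}

\section{A counting inequality and its return maps}

For $0\le\rho\in L^1(\R)$, put
\[
 N(\rho)=\int_0^2\sup_{k\in\Z}\rho(x+2k)\dd x.
\]
This section draws the dynamical consequences of the inequality
\begin{equation}\label{eq:count}
 \int_\R\rho\dd t>N(\rho)+N(\sigma_*\rho).
\end{equation}

On the set of $g\in G$ with $g(0)\ne\infty$ we use the coordinates
\[
 (x,r,z)=\Big(g(0),\frac1{g'(0)},\frac{g''(0)}{g'(0)}\Big)
 \in\R\times\R_+\times\R,\qquad
 g(y)=x+\frac{y}{r(1-zy/2)}.
\]
If $\gamma\in G$ and $\gamma(x)\ne\infty$, the chain rule shows that
$\gamma g$ has coordinates
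\begin{equation}\label{eq:jets}
 \Big(\gamma(x),\ \frac r{\gamma'(x)},\
 z+\frac{\gamma''(x)}{r\gamma'(x)}\Big).
\end{equation}
The Jacobian of this map is one. Thus $\dd\lambda=\dd x\dd r\dd z$ is
invariant under left multiplication.

Suppose that $\cE$ is a relatively compact Borel subset of
$\{g:g(0)\ne0,\infty\}$. For $g\in\cE$, define
\[
 d_T(g)=\#(\langle T\rangle g\cap\cE),\qquad
 d_U(g)=\#(\langle U\rangle g\cap\cE).
\]
Both $x$ and $\beta/x$ are bounded on $\cE$. Hence these degrees are
bounded, and so are the exponents of the increments of chains in $\cE$.
Put
\[
 v_T(\cE)=\int_\cE\frac{\dd\lambda}{d_T},\qquad
 v_U(\cE)=\int_\cE\frac{\dd\lambda}{d_U},\qquad
 \chi(\cE)=\lambda(\cE)-v_T(\cE)-v_U(\cE).
\]
The map $T$ acts by $(x,r,z)\mapsto(x+2,r,z)$, and the element
$S(t)=-\beta/t$ of $G$ satisfies $SUS^{-1}=T^{-1}$. Therefore
\begin{equation}\label{eq:vertices}
 v_T(\cE)=\lambda\big(\langle T\rangle\cE\cap\{0\le x<2\}\big),\qquad
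 v_U(\cE)=v_T(S\cE).
\end{equation}
In particular, $v_T$ and $v_U$ are increasing set functions.

\begin{lemma}\label{lem:core}
Suppose that $\rho$ is bounded, vanishes off a compact set
$K\subset\R\setminus\{0\}$, and satisfies \eqref{eq:count}. Then there is a
relatively compact Borel set $\cE\subset\{g:g(0)\in K\}$ such that
$\chi(\cE)>0$ and $d_T,d_U\ge2$ on $\cE$.
\end{lemma}

\begin{proof}
Take $\rho$ Borel. For $\delta,L>0$, let
\[
 \cE_0=\{(x,r,z):x\in K,\ \delta\le r\le\rho(x),\ |z|\le L\}.
\]
Since $(S_*\rho)(S(x))=\rho(x)/S'(x)$, formula \eqref{eq:jets} gives
\[
 S\cE_0\subset\{r\le(S_*\rho)(x),\ |z|\le L+C_\delta\},\qquad
 C_\delta=\frac2{\delta\min_K|x|}.
\]
By reflection, $N(S_*\rho)=N(\sigma_*\rho)$. Hence \eqref{eq:vertices}
yields
\[
 \chi(\cE_0)\ge2L\int_\R(\rho-\delta)_+\dd t
 -2LN(\rho)-2(L+C_\delta)N(\sigma_*\rho).
\]
This is positive if we first take $\delta$ small and then $L$ large.

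Remove the set $A\subset\cE_0$ on which $d_T=1$. Both $\lambda$ and $v_T$
decrease by $\lambda(A)$, and $v_U$ does not increase. So $\chi$ does not
decrease. Next remove the elements of the remaining set with $d_U=1$, and
continue alternately. Let $\cE$ be the intersection of the resulting sets.
At each point of $\cE$ the degrees eventually stabilize, at values at least
two, and these values are the degrees in $\cE$. Dominated convergence gives
$\chi(\cE)\ge\chi(\cE_0)>0$.
\end{proof}

The next proof starts with the entropy count of nonbacktracking walks due
to Alon, Hoory and Linial \cite{AHL}.

\begin{lemma}\label{lem:returns}
Let $\cE$ be as in Lemma~\ref{lem:core}, and let $O'$ be a neighborhood of
$1$ in $G$. There are $g\in\cE$, elements $h_1,h_2\in O'$, and chains in
$\cE$ from $g$ to $gh_1$ and from $g$ to $gh_2$ whose words do not commute
in $\F$.
\end{lemma}

\begin{proof}
From $g\in\cE$, move to a uniformly chosen different element of
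$\langle T\rangle g\cap\cE$. Then make the corresponding move for $U$, and
continue alternately. The degree is constant on each coset and $\lambda$ is
left invariant. Thus each move is symmetric with respect to $\lambda|_\cE$
and preserves it.

Let $W_n(g)$ be the number of possible chains of $2n$ moves starting at
$g$. The entropy of the random chain is at most $\log W_n(g)$. Averaging
over $g$ and using stationarity, we get
\[
 \frac1{\lambda(\cE)}\int_\cE\log W_n\dd\lambda\ge n\theta,\qquad
 \theta=\frac1{\lambda(\cE)}
 \int_\cE\log\big((d_T-1)(d_U-1)\big)\dd\lambda.
\]
Here $\theta>0$, because $d_T=d_U=2$ almost everywhere would give
$\chi(\cE)=0$. So for each $n$, some point is the start of at least
$e^{n\theta}$ such chains. Their words are reduced and therefore distinct.
They have length at most $Cn$ in $\F$, with $C$ independent of $n$.

Cover $\cE$ by finitely many sets $Q_1,\dots,Q_m$ with
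$Q_j^{-1}Q_j\subset O'$. At least $e^{n\theta}/m$ of our chains end in the
same $Q_j$. Let $g$ be the endpoint of one of them. Follow that chain
backwards and then each of these chains forwards. We obtain at least
$e^{n\theta}/m$ chains from $g$ to points of $gO'$, with distinct words of
length at most $2Cn$.

Pairwise commuting elements of $\F$ lie in a cyclic subgroup. Such a
subgroup contains at most $4Cn+1$ elements of length at most $2Cn$. For
large $n$, two of the words must therefore fail to commute.
\end{proof}

We can compose these returns only while the partial products stay small.
Given $h_1,h_2\in G$, a \emph{string} is a finite sequence of the letters
$h_1^{\pm1},h_2^{\pm1}$, and its \emph{value} is its product in $G$. Call
it \emph{$O$-confined} if the values of all its initial and final segments
lie in $O$. The following lemma is a local form of the Zassenhaus
commutator argument; compare \cite{Ghys,BG}.

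\begin{lemma}\label{lem:local-density}
For every neighborhood $O$ of $1$ in $G$ there is a neighborhood $O'$ such
that, for all $h_1,h_2\in O'$, at least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some $O$-confined string has value $1$ but is nontrivial in the free
group on two letters.
\item The closure of the set of values of $O$-confined strings is a
neighborhood of $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell(h)$ be the distance from $1$ to $h$ in a left-invariant
Riemannian metric. Then $\ell(hk)\le\ell(h)+\ell(k)$ and
$\ell(h^{-1})=\ell(h)$. For a string $v$, let $\rad(v)$ be the maximum of
$\ell$ over its initial and final segments. Then $\rad(v^{-1})=\rad(v)$ and
\begin{equation}\label{eq:rad}
 \rad(v_1\cdots v_k)\le\max_i\rad(v_i)+\sum_i\ell(v_i).
\end{equation}
The commutator map has zero differential at $(1,1)$. We may thus choose
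$\varepsilon>0$ such that $\{\ell\le25\varepsilon\}\subset O$ and
\[
 \ell([a,b])\le\tfrac12\max\{\ell(a),\ell(b)\}
 \quad\text{whenever }\ell(a),\ell(b)\le\varepsilon.
\]
Set $O'=\{\ell<\varepsilon\}$ and suppose that (a) fails.

Define strings by $a_0=h_1$, $b_0=h_2$, and
\[
 a_{n+1}=[a_n,b_n],\qquad b_{n+1}=[a_n,b_n^{-1}].
\]
Then $\ell(a_n),\ell(b_n)\le2^{-n}\varepsilon$, and \eqref{eq:rad} gives
$\rad(a_n),\rad(b_n)\le9\varepsilon$. If $a,b$ are free generators, then
$aba^{-1}b^{-1}$ and $ab^{-1}a^{-1}b$ do not commute, so they freely
generate a subgroup. By induction each $a_n$ is nontrivial in the free
group. Since (a) fails, its value is not $1$. In particular $a_2\ne1$, so
the subgroup $H=\langle h_1,h_2\rangle$ of $G$ is not metabelian.

For large $n$, write $a_n=\exp X_n$ with $0\ne X_n\to0$. Pass to a
subsequence along which $X_n/|X_n|\to X$. Let $V_j$ be the span of the
vectors $\Ad(v)X$, where $v$ has at most $j$ letters. Suppose that
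$V_2\ne\mathfrak{sl}_2(\R)$. Then $V_0=V_1$ or $V_1=V_2$, so $H$ preserves
a subspace of dimension one or two. Taking the Killing orthogonal if
necessary, we find that $H$ preserves a line. The stabilizer of a line is
conjugate to the rotation group, the triangular group, or the normalizer of
the diagonal group. All three are metabelian, a contradiction.

Hence there are strings $v_1,v_2,v_3$ of at most two letters such that the
vectors $Y_j=\Ad(v_j)X$ form a basis. Given $|t_j|<\varepsilon$, choose
integers $m_j=m_j(n)$ with $|m_j||X_n|\le\varepsilon$ and
$m_j|X_n|\to t_j$. Then
\[
 \prod_{j=1}^3v_ja_n^{m_j}v_j^{-1}\longrightarrow
 \prod_{j=1}^3\exp(t_jY_j).
\]
We have $\ell(a_n^{m_j})\le\varepsilon$ and, by \eqref{eq:rad},
$\rad(a_n^{m_j})\le10\varepsilon$. A second use of \eqref{eq:rad} shows
that the string on the left has $\rad\le25\varepsilon$, so it is
$O$-confined. The products on the right fill a neighborhood of $1$ by the
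inverse function theorem.
\end{proof}

\section{Annihilators on open sets}

We use the theorem of Lasota and Yorke in the following form
\cite[Theorem~1]{LY}. A piecewise $C^2$ map $\Theta$ of a compact interval
into itself, with finitely many branches and $\inf|\Theta'|>1$, has an
invariant probability density of bounded variation.

\begin{theorem}\label{thm:criterion}
Let $E\subset\R$ be open. Suppose that some $0\le\rho\in L^1(\R)$ vanishing
off $E$ satisfies \eqref{eq:count}. Then $\cA_\beta(E)$ contains infinitely
many linearly independent real $BV$ functions with compact support in $E$.
\end{theorem}

\begin{proof}
We first construct one such function. We may assume that $0\notin E$.
Decreasing $\rho$ does not increase the right side of \eqref{eq:count}. So
we may also assume that $\rho$ is bounded and vanishes off a compact set
$K\subset E$. Take $\cE$ from Lemma~\ref{lem:core}. By compactness, there
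are an interval $J=[-\eta,\eta]$ and a neighborhood $O$ of $1$ such that
\[
 \cE O\subset\Omega:=\{g\in G:g(J)\subset E\}.
\]
Choose $O'$ by Lemma~\ref{lem:local-density}, and then $g,h_1,h_2$ by
Lemma~\ref{lem:returns}. The words $w_1,w_2$ of the two chains do not
commute, so they freely generate a subgroup of $\F$.

Every $O$-confined string $v$ gives a chain in $\Omega$ from $g$ to $gv$,
whose word is obtained by substituting $w_i$ for $h_i$. Indeed, if
$k\in O$, the $i$th chain multiplied on the right by $k$ lies in $\Omega$
and joins $gk$ to $gh_ik$. Read $v$ from right to left, and concatenate
these translated chains, reversing them for inverse letters. All the
translating elements are values of final segments of $v$.

Suppose that alternative (a) of Lemma~\ref{lem:local-density} holds. Then
$\Omega$ contains a closed chain with nontrivial word. Take
$g_0,\dots,g_{2n}$ from Lemma~\ref{lem:cycle}. Distinct M\"obius maps agree
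at no more than two points. Hence some interval $I\subset J$ has pairwise
disjoint images under $g_0,\dots,g_{2n-1}$. The function
\eqref{eq:transport} with $\phi=\one_I$ is nonzero, and it belongs to
$\cA_\beta(E)$ by \eqref{eq:boundary}.

Suppose now that (b) holds. Put $J_+=[0,\eta]$ and $J_-=[-\eta,0]$. For
small $s>0$, the affine maps
\[
 y\longmapsto(1+s)y\mp2s\eta
\]
are limits of values of confined strings, and they send $J_\pm$ into the
interior of $J$. There are therefore values $u_\pm$ of confined strings
such that
\[
 u_\pm(J_\pm)\subset J,\qquad u_\pm'\ge1+s/2\quad\text{on }J_\pm.
\]
Define $\Theta=u_\pm$ on $J_\pm$, with either value at $0$. Let
$\varrho\in BV(J)$ be an invariant probability density of $\Theta$. Apply
Lemma~\ref{lem:transport} to $\phi_\pm=\varrho\one_{J_\pm}$ and to
alternating chains in $\Omega$ from $g$ to $gu_\pm$. Let $f$ be the sum of
the two resulting functions. Then $\Sigma\sigma_*f=0$ and
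\[
 \Sigma f=\Sigma g_*(\varrho-\Theta_*\varrho)=0,
\]
so $f\in\cA_\beta(E)$. By \eqref{eq:log} and the invariance of $\varrho$,
\begin{align*}
 \int_\R f(t)\log t^2\dd t
 &=\int_J\big(\log g'-(\log g')\circ\Theta-\log\Theta'\big)\varrho\dd y\\
 &=-\int_J\varrho\log\Theta'\dd y<0.
\end{align*}
Thus $f\ne0$.

In both cases we have found a nonzero function $f_1$ of the required kind.
Choose a closed interval $I_1$ on which $f_1$ is not almost everywhere
zero, so short that $\rho\one_{\R\setminus I_1}$ still satisfies
\eqref{eq:count}. Repeat the construction in $E\setminus I_1$, and
continue. The function $f_j$ vanishes on $I_1,\dots,I_{j-1}$ but not on
$I_j$. These functions are linearly independent.
\end{proof}

\begin{remark}\label{rem:necessary}
The nonstrict form of \eqref{eq:count} is necessary. In an absolutely
convergent series with sum zero, no term exceeds in modulus half the sum of
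the moduli. Thus \eqref{eq:periodization} gives
$N(|f|)+N(\sigma_*|f|)\le\norm f_1$ for every $f\in\cA_\beta(E)$.
\end{remark}

The sets that prove sharpness come from a Gauss-type map with small holes.

\begin{proposition}\label{prop:sharp}
Let $D$ be an open interval of length $2$ whose closure lies in
$(-\sqrt\beta,\sqrt\beta)$. If $K\subset D\setminus\{0\}$ is compact, then
$\cA_\beta(K\cup\sigma(K))=\{0\}$.
\end{proposition}

\begin{proof}
Regard $D$ as the circle $\R/2\Z$ with one point removed. On
$D\setminus\{0\}$ put $\tau(x)=\beta/x\bmod2$. Then
$|\tau'|\ge\kappa$ for some $\kappa>1$.

Write $f\in\cA_\beta(K\cup\sigma(K))$ as $f_1+\sigma_*f_2$, with $f_1,f_2$
vanishing off $K$. Equations \eqref{eq:periodization} become
$f_1=-\tau_*f_2$ and $f_2=-\tau_*f_1$. So $\nu=|f_1|+|f_2|$ satisfies
$\nu\le\tau_*\nu$. The integrals agree, and hence $\nu=\tau_*\nu$. It
follows that $\nu$ vanishes almost everywhere off the compact set
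\[
 Z=\{x\in K:\tau^n(x)\in K\text{ for all }n\ge1\}.
\]
It remains to show that $Z$ is null, which is a standard distortion
argument.

The set $Z$ contains no interval, since its images would be intervals in
$K$ of exponentially growing length. Choose $r>0$ such that the closed
$r$-neighborhood of $K$ lies in $D\setminus\{0\}$. On that neighborhood
$\log|\tau'|$ is Lipschitz. For $x\in Z$, pull back the interval of radius
$r$ about $\tau^n(x)$ along the orbit. The successive preimages stay in the
neighborhood and shrink geometrically. We obtain intervals $I_n\ni x$, with
$|I_n|\le2r\kappa^{-n}$, on which $\tau^n$ has distortion bounded
independently of $n$.

The continuous function $y\mapsto|(y-r,y+r)\setminus Z|$ has a positive
minimum on $K$. Since $\tau^n(Z)\subset Z$, the ratios
$|I_n\setminus Z|/|I_n|$ are bounded below. Thus $Z$ has no Lebesgue
density point.
\end{proof}

\section{Measurable weights}

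For a general weight, $E_{M,p}$ may be empty. We replace openness by the
following case of \cite[Theorem~A]{BISG}.

\begin{theorem}[Boutonnet--Ioana--Salehi Golsefidy]\label{thm:BISG}
Let $H$ be a dense subgroup of $G$ whose elements are represented by
matrices with algebraic entries. Let $B\subset G$ be compact with nonempty
interior. There are a finite set $F\subset H$ and a constant $C$ such that
\[
 \norm\xi_{L^2(B)}\le C\sum_{\gamma\in F}
 \norm{\xi(\gamma^{-1}\,\cdot\,)-\xi}_{L^2(B)}
\]
for every $\xi\in L^2(G)$ whose Haar integral over $B$ is zero.
\end{theorem}

Put $G_\beta=\langle T,U\rangle\subset G$. In this section
$\norm{\cdot}$ is the norm of $L^2(\omega)$, and
$m(\varphi)=\int\varphi\dd\omega$.

\begin{lemma}\label{lem:angle}
Suppose that $\beta$ is algebraic and $G_\beta$ is not discrete. There is a
constant $C_0$ such that
\[
 \norm{\varphi_1-m(\varphi_1)}\le C_0\norm{\varphi_1-\varphi_2}
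\]
whenever $\varphi_1,\varphi_2\in L^2(\omega)$,
$\varphi_1\circ T=\varphi_1$ and $\varphi_2\circ U=\varphi_2$.
\end{lemma}

\begin{proof}
The Lie algebra of the closure of $G_\beta$ is nonzero and invariant under
$\Ad(T^k)$ and $\Ad(U^k)$. These operators are polynomial in $k$, so it is
invariant under both unipotent one-parameter groups, and hence under $G$.
Since $\mathfrak{sl}_2(\R)$ is simple, $G_\beta$ is dense.

In Theorem~\ref{thm:BISG}, choose $B$ invariant under left multiplication
by the stabilizer of $i\sqrt\beta$. The image of Haar measure on $B$ under
$g\mapsto g(0)$ is then a multiple of $\omega$. Composition with any
element of $G$ is bounded on $L^2(\omega)$. For $\varphi\in L^2(\omega)$,
take $\xi(g)=\varphi(g(0))-m(\varphi)$ on $B\cup F^{-1}B$ and $\xi=0$
elsewhere. We obtain
\[
 \norm{\varphi-m(\varphi)}
 \le C\sum_{\gamma\in F}\norm{\varphi\circ\gamma^{-1}-\varphi}
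 \le C'\big(\norm{\varphi\circ T-\varphi}
 +\norm{\varphi\circ U-\varphi}\big).
\]
The second inequality follows by writing each $\gamma^{-1}$ as a word and
telescoping. For $\varphi=\varphi_1$ the first term on the right is zero,
and
$\varphi_1\circ U-\varphi_1
=(\varphi_1-\varphi_2)\circ U-(\varphi_1-\varphi_2)$.
\end{proof}

The passage from this estimate to convergence in measure parallels the
closedness of coboundaries for strongly ergodic actions \cite{Schmidt}.

\begin{proposition}\label{prop:measure}
If $\beta>1$ is algebraic, then some bounded function is not a limit in
$\omega$-measure of elements of $\cM_\beta$.
\end{proposition}

\begin{proof}
Suppose first that $G_\beta$ is discrete. The element $TU^{-1}$ has trace
$2-4/\beta\in(-2,2)$, so it is elliptic and has finite order. Hence
Lemma~\ref{lem:cycle} applies with $\Omega=G$. For the resulting chain,
every $\varphi\in\cM_\beta$ satisfies
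\[
 \sum_{i=0}^{2n-1}(-1)^i\varphi\circ g_i=0\quad\text{a.e.}
\]
This identity passes to limits in measure. It fails for
$\varphi=\one_{g_0(I)}$ if $I$ is an interval with pairwise disjoint images
under $g_0,\dots,g_{2n-1}$.

Now suppose that $G_\beta$ is not discrete. Let $f$ be the difference of
the Poisson kernels at $1+i\sqrt{\beta-1}$ and $-1+i\sqrt{\beta-1}$. Both
$T$ and $U$ send the second point to the first. By \eqref{eq:invariance},
$f\in\cA_\beta(\R)$; this is the annihilator of \cite{HM2011}. It is real
and nonzero, and $|f|\le C_1P$.

Put $s=\operatorname{sgn}f$ and assume that
$\varphi_{1,n}-\varphi_{2,n}\to s$ in measure, where $\varphi_{1,n}$ is
$T$-invariant and $\varphi_{2,n}$ is $U$-invariant. Taking real parts and
subtracting a common constant, we may assume that both functions are real
and that $0$ is a median of $\varphi_{1,n}$. Fix $R>2$ and set
\[
 \psi_{j,n}=\max\{-R,\min\{\varphi_{j,n},R\}\}.
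\]
Truncation preserves the invariances, and
$|\psi_{1,n}-\psi_{2,n}|\le\min\{|\varphi_{1,n}-\varphi_{2,n}|,2R\}$.
Hence $\limsup_n\norm{\psi_{1,n}-\psi_{2,n}}\le1$. A real function $\psi$
with median zero satisfies $\norm\psi\le3\norm{\psi-m(\psi)}$.
Lemma~\ref{lem:angle} and Chebyshev's inequality therefore give
\[
 \limsup_{n\to\infty}\omega\{|\varphi_{1,n}|>R-2\}
 \le\frac{9C_0^2}{(R-2)^2}.
\]

Fix $0<\delta<1$. Outside a set whose measure tends to zero,
$|\varphi_{1,n}-\varphi_{2,n}-s|\le\delta$. At such points
$|\psi_{1,n}-\psi_{2,n}-s|\le3$. If in addition
$|\varphi_{1,n}|\le R-2$, neither function is truncated, and the bound
improves to $\delta$. On the exceptional set we use the bound $2R+1$. Since
$f$ annihilates $\psi_{1,n}$ and $\psi_{2,n}$,
\[
 \int_\R|f|\dd t
 \le C_1\limsup_{n\to\infty}\int|\psi_{1,n}-\psi_{2,n}-s|\dd\omega
 \le C_1\Big(\delta+\frac{27C_0^2}{(R-2)^2}\Big).
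\]
Letting $\delta\to0$ and $R\to\infty$ gives $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The density $P$ is even, decreases in $|t|$, and satisfies $\sigma_*P=P$.
Its maximum on a coset of $2\Z$ is attained in $[-1,1]$. Thus
\[
 N(P)=\omega((-1,1))=\tfrac12c_\beta,\qquad
 N(P\one_{\R_+})=\omega((0,2))=\tfrac12c_\beta^+.
\]
Take $\rho=P\one_E$. Both $\rho$ and $\sigma_*\rho$ are at most $P$, so
$\omega(E)>c_\beta$ implies \eqref{eq:count}. Part (i) follows from
Theorem~\ref{thm:criterion} and Lemma~\ref{lem:duality}.

For (ii), let $D=(-1,1)$, and let $K$ consist of the points of $D$ at
distance at least $\varepsilon$ from $\partial D\cup\{0\}$. Let $E$ be the
interior of $K\cup\sigma(K)$. Proposition~\ref{prop:sharp} gives
$\cA_\beta(E)=\{0\}$, while $\omega(E)\to2\omega(D)=c_\beta$ as
$\varepsilon\to0$. The continuous weight
$M(t)=\operatorname{dist}(t,\R\setminus E)$ has $E_{M,p}\supset E$, and
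Lemma~\ref{lem:duality} gives density.

For (iii), note that $\rho$ and $\sigma_*\rho$ are at most $P\one_{\R_+}$
when $E\subset\R_+$. Repeat the two arguments with $D=(0,2)$, which is
allowed in Proposition~\ref{prop:sharp} because $\beta>4$. Part (iv) is
Proposition~\ref{prop:measure}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
For $\beta\le1$ we have $\cA_\beta(\R)=\{0\}$ by \cite{HM2011}, and the
argument of Lemma~\ref{lem:duality} gives density. Let $\beta>1$. If
$E_{M,p}$ has full measure, apply Theorem~\ref{thm:main}(i). If $\beta$ is
algebraic, apply Proposition~\ref{prop:measure}: bounded functions belong
to $L^p(M)$, and convergence in $L^p(M)$ implies convergence in
$\omega$-measure because $M>0$ almost everywhere.
\end{proof}

This answers the weighted completeness problem for every $\beta$ when the
weight is continuous and almost everywhere positive. For algebraic $\beta$
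it answers the problem for all almost everywhere positive weights. Two
cases are not settled here. The first is that of a transcendental $\beta>1$
and a positive weight so irregular that Theorem~\ref{thm:criterion} does
not apply to $E_{M,p}$. Our proof would cover it if
Theorem~\ref{thm:BISG} were known without the algebraicity assumption. The
second concerns weights that vanish on a set of harmonic measure at least
$1-c_\beta$. For continuous weights of this kind,
Theorem~\ref{thm:criterion} and Remark~\ref{rem:necessary} leave only the
case of equality in \eqref{eq:count} undecided.

\begin{thebibliography}{99}

\bibitem{AHL}
N.~Alon, S.~Hoory and N.~Linial,
\emph{The Moore bound for irregular graphs},
Graphs Combin. \textbf{18} (2002), 53--57.

\bibitem{BISG}
R.~Boutonnet, A.~Ioana and A.~Salehi Golsefidy,
\emph{Local spectral gap in simple Lie groups and applications},
Invent. Math. \textbf{208} (2017), 715--802.

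\bibitem{BG}
E.~Breuillard and T.~Gelander,
\emph{On dense free subgroups of Lie groups},
J. Algebra \textbf{261} (2003), 448--467.

\bibitem{CHM2014}
F.~Canto-Mart\'{\i}n, H.~Hedenmalm and A.~Montes--Rodr\'{\i}guez,
\emph{Perron--Frobenius operators and the Klein--Gordon equation},
J. Eur. Math. Soc. \textbf{16} (2014), 31--66.

\bibitem{Gaboriau}
D.~Gaboriau,
\emph{Co\^ut des relations d'\'equivalence et des groupes},
Invent. Math. \textbf{139} (2000), 41--98.

\bibitem{Ghys}
\'E.~Ghys,
\emph{Sur les groupes engendr\'es par des diff\'eomorphismes proches de
l'identit\'e},
Bol. Soc. Brasil. Mat. \textbf{24} (1993), 137--178.

\bibitem{HM2011}
H.~Hedenmalm and A.~Montes--Rodr\'{\i}guez,
\emph{Heisenberg uniqueness pairs and the Klein--Gordon equation},
Ann. of Math. (2) \textbf{173} (2011), 1507--1527.

\bibitem{HM2020}
H.~Hedenmalm and A.~Montes--Rodr\'{\i}guez,
\emph{The Klein--Gordon equation, the Hilbert transform, and dynamics of
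Gauss-type maps},
J. Eur. Math. Soc. \textbf{22} (2020), 1703--1757.

\bibitem{LY}
A.~Lasota and J.~A.~Yorke,
\emph{On the existence of invariant measures for piecewise monotonic
transformations},
Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem{MO}
D.~E.~Marshall and A.~G.~O'Farrell,
\emph{Approximation by a sum of two algebras. The lightning bolt
principle},
J. Funct. Anal. \textbf{52} (1983), 353--368.

\bibitem{Miheisi}
N.~Miheisi,
\emph{Completeness of systems of inner functions},
arXiv:2404.03076.

\bibitem{RR}
D.~Radchenko and J.~P.~G.~Ramos,
\emph{Perturbed lattice crosses and Heisenberg uniqueness pairs},
arXiv:2410.04557, revised version (2026).

\bibitem{Schmidt}
K.~Schmidt,
\emph{Asymptotically invariant sequences and an action of
$SL(2,\mathbb Z)$ on the $2$-sphere},
Israel J. Math. \textbf{37} (1980), 193--208.

\end{thebibliography}
\end{document}
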